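\documentclass[preprint]{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bn}{\mathbf n}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Speed of pushed and bistable fronts with a cut-off in periodic media and flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how a small cut-off $\ep$ changes the speed of pushed and bistable fronts of reaction advection diffusion equations with periodic coefficients, in any dimension and any direction. For sharp and for gradual cut-offs we prove that the front persists and that its speed changes by $-KB\ep^{\gamma}+O(\ep^{\gamma+\nu})$, with $\nu>0$. The exponent $\gamma$ is fixed by a periodic eigenvalue problem, $K$ by the front without cut-off, and $B$ by a nonlinear problem at the leading edge, which we show has exactly one solution. When the term that is cut off has no linear part, the shift is given by $K$ and an explicit integral. The formulas of Benguria and Depassier are the case of a uniform medium and a sharp cut-off. An example with a shear flow shows that two fronts with the same speed and profile can have different exponents.
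\end{abstract}

\maketitle

\section{Introduction}

The reaction advection diffusion equation
\be\label{eq:rad}
u_t=\nabla\cdot(A(x)\nabla u)+q(x)\cdot\nabla u+f(x,u),\qquad x\in\mathbb R^N,
\ee
with periodic coefficients and $f(x,0)=f(x,1)=0$, models flames in a stirred fluid and invasions of a patchy habitat. The state $u=1$ advances in a direction $\bn$ as a pulsating front $u=U(x\cdot\bn-ct,x)$, with $U$ periodic in its second argument. For positive reaction terms the possible speeds form a half line \cite{BH}. The slowest front is pulled if its speed is the one predicted by linearizing at $u=0$, and pushed if it is faster. Bistable fronts can be blocked by the medium, but they exist in many cases \cite{Xin,DHZ,DX}.

Brunet and Derrida \cite{BrDe} represented the discreteness of particles by switching off the reaction where $u<\ep$. For $u_t=u_{xx}+f(u)$ they found that a pulled front slows down by an amount of order $(\log\ep)^{-2}$, as was later proved in \cite{DPK07,BDL}. For pushed and bistable fronts the shift is a power of $\ep$, found by matching in \cite{KNS} and variationally in \cite{BDH}. Geometric desingularization has given rigorous asymptotics for bistable fronts \cite{DPK10}, pushed fronts \cite{DK}, degenerate polynomial reaction terms \cite{Po11} and the Burgers--FKPP equation \cite{PPS}. It also handles cut-offs other than a step \cite{DPK10,Po12}. Combining a variational principle with formal matching, Benguria and Depassier \cite{BD} obtained for general $f$ and a step cut-off
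\be\label{eq:BD}
\Delta c\approx-Kf'(0)\,\gamma^{1-\gamma}\ep^{\gamma}\quad\text{if }f'(0)\ne0,\qquad
\Delta c\approx-K\int_0^\ep\frac{f(s)}{s}\,ds\quad\text{if }f'(0)=0 .
\ee
Here the front without cut-off has speed $c_0$ and tail $U\sim e^{k_2z}$, while $\gamma=2+c_0/k_2$ and $1/K=\int e^{c_0z}U_z^2\,dz$.

In all these works the profile solves an ordinary differential equation. For (\ref{eq:rad}) with $f>0$ it is known that the speed with a smooth cut-off tends to the minimal speed \cite{BH}, uniformly in the direction \cite{AG}. Shear flows with a cut-off of fixed size were studied by matched expansions in \cite{NT}. We know of no earlier result on the size of the shift of a pushed or bistable front in a heterogeneous medium.

The aim of this paper is to find that shift, with proof, for sharp and gradual cut-offs and without assuming that the heterogeneity is weak. We show that
\be\label{eq:intro1}
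\Delta c=-KB\,\ep^{\gamma}+O(\ep^{\gamma+\nu}),\qquad \gamma=1-\frac{\la_-}{\la_+},\qquad\text{when }f_u(x,0)\not\equiv0,
\ee
where $\nu>0$ and $\la_-<\la_+$ are the two real exponential rates allowed by the linearized equation at speed $c_0$. When $f_u(x,0)\equiv0$ and $f$ is multiplied by a cut-off $\theta(u/\ep)$, the leading term is
\be\label{eq:intro2}
\Delta c\approx-K\int_0^\ep\frac{\langle f(\cdot,s)\rangle}{s}\,\bigl(1-\theta(s/\ep)\bigr)\,ds,
\ee
where $\langle\cdot\rangle$ is the average over a period cell. Theorem~\ref{thm} gives the precise statements. It contains (\ref{eq:BD}), with error bounds, and it also allows the cut-off to act on only a part of the reaction.

The main new difficulty lies at the leading edge. The surface $u=\ep$ is now a free boundary, and the equation near it cannot be solved explicitly. We control it by a comparison principle in which errors are absorbed by slightly changing the cut-off level. Several other ingredients are borrowed: the adjoint solvability condition for the speed (see \cite{PCGO}), the perturbation of pulsating fronts by linearization \cite{Xin,DHZ}, the sliding method \cite{BN,BH}, and the treatment of jumps by set valued maps \cite{Chang}. The tail of pushed pulsating fronts was determined by Guo \cite{Guo}; we prove a version with a rate.

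Section II states the problem and proves the theorem. Section III checks its hypothesis for pushed and bistable fronts and works out examples. Section IV lists what remains open.

\section{Speed of the fronts}

\subsection{The problem and the result}

We take $A$ and $q$ smooth on the torus $\mathbb T^N=\mathbb R^N/\mathbb Z^N$, with $A$ symmetric and positive definite, $\nabla\cdot q=0$ and $\langle q\rangle=0$. The reaction term with cut-off is
\[
f_\ep(x,u)=f(x,u)-\bigl(1-\theta(u/\ep)\bigr)\,g(x,u),
\]
where $g$ is the part of the reaction that is switched off. The usual choice is $g=f$. We assume the following.
\begin{itemize}
\item $f,g\in C^{1,\alpha}(\mathbb T^N\times[0,1])$ with $0<\alpha<1$, $f(x,0)=g(x,0)=f(x,1)=0$ and $f_u(x,1)<0$.
\item Near $u=0$, either $g\ge0$ for all $x$ or $g\le0$ for all $x$. We call these the cases $g\geq0$ and $g\leq0$.
\item $\theta:(0,\infty)\to[0,1]$ is nondecreasing, equals $1$ on $(1,\infty)$, and is not identically $1$. The function $h(v)=v(1-\theta(v))$ is nondecreasing near $v=0$.
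\end{itemize}
The step function and the ramps $\theta=\min(v^a,1)$, $a>0$, are allowed. Since $h$ can only jump downwards, we can fix $v_0\in(0,1)$ such that $h$ is continuous and nondecreasing on $(0,2v_0)$. We write
\[
\mu(x)=f_u(x,0),\qquad m(x)=g_u(x,0),\qquad \mu^\#=\max(\mu,\mu-m).
\]

Fix a unit vector $\bn$ and let $z=x\cdot\bn-ct$. Profiles are functions of $(z,x)\in\Sigma=\mathbb R\times\mathbb T^N$, and integrals without limits are over $\Sigma$. Put
\[
\cL_c=D\cdot(AD)+q\cdot D+c\,\partial_z,\qquad D=\nabla_x+\bn\,\partial_z .
\]
A \emph{front} of speed $c>0$ is a solution, nonincreasing in $z$, of
\be\label{eq:front}
\cL_cW+f_\ep(x,W)=0,\qquad 0<W<1,\qquad W(-\infty,\cdot)=1,\quad W(+\infty,\cdot)=0 .
\ee
Solutions are strong: $W$, $DW$, $D^2W$ and $W_z$ are locally in $L^p$, where $p>N+2$. At a jump, $\theta$ may take any value between its one sided limits. We will use that $\cL_cv=0$ almost everywhere on a level set of $v$. For $g=f$ this fact shows that our convention amounts to taking $\theta$ left continuous.

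Let $k(\la;b)$ be the principal eigenvalue on $\mathbb T^N$ of
\[
(\nabla-\la\bn)\cdot A(\nabla-\la\bn)+q\cdot(\nabla-\la\bn)+b(x).
\]
It is convex in $\la$ and nondecreasing in $b$, and $k(\la;0)=O(\la^2)$ at $\la=0$ (see \cite{BH}). Dividing the eigenvalue equation by the eigenfunction and averaging shows that $k$ grows at least quadratically in $\la$. Our hypothesis is that the equation without cut-off has a front $U$, of speed $c_0$, such that
\be\label{eq:H}
k(\sigma;\mu^\#)<c_0\sigma\quad\text{and}\quad U=O(e^{-\sigma z})\qquad\text{for some }\sigma>0 .
\ee
Section III shows that, for $g=f$, this holds for pushed and for bistable fronts.

Write $\cL=\cL_{c_0}$ and $k(\la)=k(\la;\mu)$. By (\ref{eq:H}) the equation $k(\la)=c_0\la$ has exactly two real roots $\la_-<\sigma<\la_+$. We set
\[
\gamma=1-\la_-/\la_+>0 .
\]
Let $\phi_\la$ and $\phi^*_\la$ be the positive eigenfunction and adjoint eigenfunction for $k(\la)$, with average one. The functions $E_\la=e^{-\la z}\phi_\la$ and $E^*_\la=e^{\la z}\phi^*_\la$ satisfy
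\be\label{eq:modes}
(\cL+\mu)E_\la=(k(\la)-c_0\la)E_\la,\qquad(\cL^*+\mu)E^*_\la=(k(\la)-c_0\la)E^*_\la .
\ee
The subscripts $\la_\pm$ are shortened to $\pm$. Let $L=\cL+f_u(x,U)$ and $P=-U_z$. We prove below that $L^*\psi=0$ has a positive solution, decaying exponentially as $z\to-\infty$, such that, after a translation of $U$,
\be\label{eq:tails}
U=E_+\bigl(1+O(e^{-\beta z})\bigr),\qquad \psi=\la_+E_-^*\bigl(1+O(e^{-\beta z})\bigr)\qquad(z\to+\infty)
\ee
for some $\beta>0$. These conditions determine $\psi$, and we define
\be\label{eq:K}
K=\Bigl(\int\psi P\Bigr)^{-1}>0 .
\ee

\begin{theorem}\label{thm}
Assume (\ref{eq:H}). For small $\ep$, problem (\ref{eq:front}) has a front of smallest speed $c_\ep$. If $g=f$ and $f_\ep\le0$ near $u=0$, no other speed is possible. There is $\nu>0$ such that $\Delta c=c_\ep-c_0$ behaves as follows when $\ep\to0$.

(a) If $m\equiv0$, then for every $M>0$
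\be\label{eq:resA}
\Delta c=-K\,I(\ep)\bigl(1+O(\ep^\nu)\bigr)+O\bigl(\ep^MS(\ep)\bigr),
\ee
where
\[
I(\ep)=\int_0^\ep\bigl\langle g(\cdot,s)\,\phi_-^*\phi_+^{1-\gamma}\bigr\rangle\bigl(1-\theta(s/\ep)\bigr)s^{\gamma-2}ds,\qquad
S(\ep)=\sup_{x,\ 0<s\le\ep}\frac{|g(x,s)|}{s}.
\]

(b) If $m\not\equiv0$, the leading edge problem
\be\label{eq:inner}
(\cL+\mu)V=m\,h(V),\qquad V>0,\qquad |V-E_+|\le Ce^{-\sigma z}\ \text{ on }\Sigma\text{ for some }C,
\ee
has exactly one solution. The number $B=\la_+\int m\,h(V)E_-^*$ is nonzero and has the sign of $m$, and
\be\label{eq:resB}
\Delta c=-KB\,\ep^\gamma+O(\ep^{\gamma+\nu}).
\ee
\end{theorem}

In the proof, $C$ and $\kappa$ denote positive constants independent of $\ep$.

\subsection{The unperturbed front}

In the variables $(t,x)$, which cover $\Sigma$, the operator $\cL_c$ is uniformly parabolic. The same is true of $\cL_c^*$ after reversing time. We may therefore use the maximum principles, interior $L^p$ estimates and Harnack inequality for strong solutions \cite{Lieb}. Every point of $\Sigma$ has preimages at arbitrarily early and late times, so two of these tools take an elliptic form in any region $z_1<z<z_2$. For bounded $b$, a nonnegative supersolution of $\cL_c+b$ that vanishes at one point vanishes in the whole region. If $v\ge0$ and $(\cL_c+b)v=F$, then $\sup v\le C(\inf v+\|F\|_\infty)$ on a smaller slab, uniformly for $c$ in compact subsets of $(0,\infty)$.

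A \emph{weight} is a positive $C^2$ function $\rho$ whose first and second derivatives are $O(\rho)$. The space $Y_\rho$ has the norm $\sup_j\|v/\rho\|_{L^p(j<z<j+1)}$. The space $X_\rho$ consists of the $v$ with $v,Dv,D^2v,v_z\in Y_\rho$. We have $|v|\le C\rho\|v\|_{X_\rho}$, and bounded sequences in $X_\rho$ have locally uniformly convergent subsequences.

\begin{lemma}\label{lem:mp}
Let $b$ be bounded and let $(\cL_c+b)\rho\le-\kappa\rho$ in an open set $O\subset\Sigma$.

(i) If $(\cL_c+b)v\ge0$ and $v\le C\rho$ in $O$, and $v\le0$ on $\partial O$, then $v\le0$ in $O$.

(ii) If $O=\Sigma$, then $\cL_c+b:X_\rho\to Y_\rho$ is invertible. The bound on the inverse depends on $b$ only through $\|b\|_\infty$ and $\kappa$.

The same statements hold for $\cL^*_c$.
\end{lemma}

\pf The operator $y\mapsto\rho^{-1}(\cL_c+b)(\rho y)$ is parabolic, with bounded coefficients and zero order coefficient at most $-\kappa$. The maximum principle over a unit of time gives $\sup(v/\rho)_+\le e^{-\kappa}\sup(v/\rho)_+$, which proves (i). For (ii), split the right side into pieces supported in $j\le t<j+1$ and solve each problem for $y$ forward from zero data. The $j$th solution is $O(e^{-\kappa(t-j)})$, so the sum converges. It is the only bounded entire solution, hence it is a function on $\Sigma$. Interior estimates bound its norm. \eop

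By (\ref{eq:modes}), the inverse $G=(\cL+\mu)^{-1}$ exists on $Y_{E_\la}$ for each $\la\in(\la_-,\la_+)$. Two such inverses agree where both are defined, by (i) with the weight $E_\la+E_{\la'}$.

\begin{lemma}\label{lem:tail}
Let $|b-\mu|\le Ce^{-\beta_0z}$ for $z>0$, with $\beta_0>0$, and let $\la_-<\la<\la_+$. If $v>0$, $(\cL+b)v=0$ and $v=O(e^{-\la z})$ for $z>0$, then $v=aE_+(1+O(e^{-\beta z}))$ for some $a,\beta>0$. If instead $(\cL^*+b)v=0$ and $0<v=O(e^{\la z})$, then $v=aE_-^*(1+O(e^{-\beta z}))$.
\end{lemma}

\pf Let $\la'=\la_++\beta_0/2$, so that $k(\la')>c_0\la'$. For large $z$, $E_+-E_{\la'}$ is a positive supersolution of $\cL+b$ and $E_++E_{\la'}$ is a subsolution. Put $y=v/E_+$. Lemma~\ref{lem:mp}(i) with the weight $E_\la$ gives, for large $j$ and $z\ge j$,
\be\label{eq:barrier}
(1-Ce^{-\beta_0j/2})\min_{z=j}y\le y\le(1+Ce^{-\beta_0j/2})\max_{z=j}y .
\ee
Thus $y$ lies between two positive constants. It solves $E_+^{-1}(\cL+\mu)(E_+y)=O(e^{-\beta_0z})$, an equation with no zero order term. Let $o_j$ be the oscillation of $y$ on $z\ge j$. Harnack's inequality for $y-\inf_{z\ge j}y$ bounds the oscillation on $z=j+1$ by $(1-\kappa)o_j+Ce^{-\beta_0j}$. By (\ref{eq:barrier}),
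\[
o_{j+1}\le(1-\kappa)o_j+Ce^{-\beta_0j/2},
\]
so $o_j$ decays exponentially. For the adjoint use the barriers $E_-^*\mp E^*_{\la_--\beta_0/2}$ and the weight $E^*_\la$. \eop

With $b=f(x,U)/U$ this proves the first half of (\ref{eq:tails}). By interior estimates, $\partial_z(U-E_+)$ is also $O(e^{-(\la_++\beta)z})$ in $L^p$ of unit slabs. At the other end $f_u(x,1)<0$. Lemma~\ref{lem:mp}(i) with the weight $1$, applied to $1-U-Ce^{\beta_1z}$, gives $1-U=O(e^{\beta_1z})$ for small $\beta_1>0$.

Let $\omega=e^{-\sigma z}\phi^\#$, where $\phi^\#>0$ is the eigenfunction for $k(\sigma;\mu^\#)$. By (\ref{eq:H}),
\be\label{eq:omega}
(\cL_c+\mu^\#)\,\omega\le-2\kappa\,\omega\qquad\text{for all }c\ge c_0-\kappa .
\ee
Fix $\la\in(\la_-,\sigma)$ and choose weights with
\[
\rho=\rho^*=e^{\beta_1z}\quad(z\le-1),\qquad\qquad \rho=\omega,\quad\rho^*=E^*_\la\quad(z\ge1).
\]
The product $\rho\rho^*$ decays exponentially at both ends, so $\int v^*Lv=\int vL^*v^*$ for $v\in X_\rho$ and $v^*\in X_{\rho^*}$. Difference quotients and interior estimates give $P\in X_\rho$ and $LP=0$. The strong maximum principle gives $P>0$.

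\begin{lemma}\label{lem:fred}
The kernel of $L$ in $X_\rho$ is spanned by $P$. The kernel of $L^*$ in $X_{\rho^*}$ is spanned by a positive function $\psi$ satisfying (\ref{eq:tails}). Moreover,
\be\label{eq:L1}
\int\rho^*|w|\le C\int\rho^*|Lw|\qquad\text{if }w\in X_\rho\text{ and }\int\psi w=0 .
\ee
\end{lemma}

\pf Outside a slab $|z|\le R_0$ we have $L\rho\le-\kappa\rho$ and $L^*\rho^*\le-\kappa\rho^*$. Let $\chi$ be a large multiple of the indicator of this slab. By Lemma~\ref{lem:mp}, $\chi-L$ and $\chi-L^*$ have inverses that preserve positivity. Multiplication by $\chi$ is compact, so $L$ and $L^*$ are Fredholm of index zero. The range of $L^*$ is orthogonal to $P$, so its kernel is not trivial.

Let $\psi\not\equiv0$ be in this kernel and put $\hat\psi=(\chi-L^*)^{-1}\chi|\psi|$. Then $\hat\psi\ge|\psi|$ and $L^*\hat\psi=\chi(\hat\psi-|\psi|)\ge0$. Integration against $P$ shows that $L^*\hat\psi=0$ and that $\hat\psi=|\psi|$ on the slab. One of the nonnegative solutions $\hat\psi\pm\psi$ therefore has a zero and vanishes identically. So every nonzero element of the kernel has a strict sign, and the kernel has dimension one. The same argument, with $\psi$ in place of $P$, applies to $L$. Lemma~\ref{lem:tail} gives (\ref{eq:tails}), which also shows that $\psi$ does not depend on $\la$.

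The range of $L^*$ is now exactly the set of functions orthogonal to $P$. We can thus solve $L^*v=\rho^*\operatorname{sgn}w-a\psi$ with $|a|\le C$ and $|v|\le C\rho^*$. Then $\int\rho^*|w|=\int vLw$, which proves (\ref{eq:L1}). \eop

\subsection{The front with a cut-off}

We first freeze the cut-off. Let $\cT_R$ be the set of measurable $\tau:\Sigma\to[0,1]$ that vanish for $z<R$. Extend $f$ and $g$ linearly in $u$ outside $[0,1]$. For large $R$ and $\tau\in\cT_R$ we solve
\be\label{eq:frozen}
\cL_{c_0+\delta}W+f(x,W)=\tau g(x,W),\qquad W=U+w,\qquad w\in X_\rho,\quad\int\psi w=0 .
\ee
With $\cN_f(w)=f(x,U+w)-f(x,U)-f_u(x,U)w$, and $\cN_g$ defined likewise, this reads
\be\label{eq:fp}
\bigl(L-\tau g_u(x,U)\bigr)w-\delta P=\tau g(x,U)-\delta w_z-\cN_f(w)+\tau\cN_g(w).
\ee

Call the left side $\mathcal M_\tau(w,\delta)$. Since $f_u(x,U)-\tau g_u(x,U)\le\mu^\#+CU^\alpha$, Lemma~\ref{lem:mp} shows that $L-\tau g_u-\chi$ is invertible uniformly in $\tau$, after enlarging $\chi$ if necessary. Hence $\mathcal M_\tau$ has index zero and
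\[
\|w\|_{X_\rho}\le C\Bigl(\|\mathcal M_\tau(w,\delta)\|_{Y_\rho}+|\delta|+\sup_{|z|\le R_0}|w|\Bigr).
\]
Suppose that $\mathcal M_{\tau_j}(w_j,\delta_j)\to0$ for unit vectors $(w_j,\delta_j)$, with $\tau_j\in\cT_{R_j}$ and $R_j\to\infty$. By this estimate a subsequence converges locally to a nonzero pair with $Lw=\delta P$ and $\int\psi w=0$. Integration against $\psi$ gives $\delta=0$, and Lemma~\ref{lem:fred} gives $w=0$, a contradiction. So $\mathcal M_\tau^{-1}$ exists and is uniformly bounded for large $R$.

The last three terms of (\ref{eq:fp}) have Lipschitz constant $O(r^\alpha)$ on a ball of radius $r$. The contraction principle gives a solution $W_\tau$, unique in a small ball independent of $R$ and $\tau$, with
\be\label{eq:size}
\|w\|_{X_\rho}+|\delta|\le C\|\tau g(\cdot,U)\|_{Y_\rho}\le Ce^{-(\la_+-\sigma)R}.
\ee
By (\ref{eq:tails}) and (\ref{eq:size}) there is a constant $R_1$ such that $W_\tau\ge U/2$ for $z\le R-R_1$. Further to the right, $W_\tau$ solves a linear equation with bounded potential at most $\mu^\#+o(1)$. It is positive there by (\ref{eq:omega}), Lemma~\ref{lem:mp}(i) and the strong maximum principle. Similarly $W_\tau<1$, because $f_u<0$ near $u=1$. Harnack's inequality on $R-R_1\le z\le R$ now gives
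\[
W_\tau\ge\kappa_1e^{-\la_+R}\qquad(z\le R),
\]
with $\kappa_1>0$ independent of $R$ and $\tau$.

Choose $R$ by $\kappa_1e^{-\la_+R}=2\ep$. To each $\tau\in\cT_R$ associate the set of measurable functions equal to $1-\theta(W_\tau/\ep)$, with all allowed values at the jumps. This is a nonempty convex subset of $\cT_R$, and $\cT_R$ is convex, compact and metrizable in the weak-$*$ topology. If $\tau_j\to\tau$ in that topology, then $W_{\tau_j}\to W_\tau$ locally uniformly, by compactness and uniqueness in the ball. The one sided limits of $\theta$ are semicontinuous, so the map has a closed graph. By the Kakutani--Glicksberg theorem \cite{Gl} it has a fixed point $\tau$.

We have obtained a solution $U_\ep=U+w$ of (\ref{eq:front}), with speed $c_\ep=c_0+\delta$. Put
\[
z_\ep=\la_+^{-1}\log(1/\ep),\qquad\eta_0=\ep^{1-\sigma/\la_+}=\ep\,e^{\sigma z_\ep}.
\]
Then $R_2=z_\ep-R$ does not depend on $\ep$, and
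\be\label{eq:bounds}
\|w\|_{X_\rho}+|\delta|\le C\eta_0,\qquad U_\ep\ge2\ep\quad(z\le R),\qquad U_\ep\le C\eta_0e^{-\sigma z}\quad(z\ge R).
\ee
To see that $U_\ep$ is monotone and that its speed is minimal we slide. Write $W^s(z,x)=W(z-s,x)$.

\begin{lemma}\label{lem:slide}
Let $\ep$ be small. Let $(c_1,W_1)$ be either $(c_\ep,U_\ep)$ or a front with $c_1>c_\ep$ and $W_1=O(e^{-\sigma z})$. Let $W_2$ have the bounds and limits in (\ref{eq:front}) and satisfy $\cL_{c_1}W_2+f_\ep(x,W_2)\le0$. Then there is $s_*$ such that $W_2^s\ge W_1$ for all $s\ge s_*$, and $W_2^{s_*}=W_1$ for all sufficiently negative $z$.
\end{lemma}

\pf Let $0<u<u'<1$, and let $\tau\ge\tau'$ be the corresponding values of $1-\theta$. Omitting $x$,
\[
f_\ep(u')-f_\ep(u)=[f(u')-f(u)]-\tau'[g(u')-g(u)]+(\tau-\tau')g(u).
\]
The last term vanishes for $u>\ep$ and otherwise has the sign of $g$. If $g\ge0$ and $u'\le v_0\ep$, the monotonicity of $h$ gives $(\tau-\tau')u\le\tau'(u'-u)$, so this term is at most $\tau'(m+Cu^\alpha)(u'-u)$. Fix a small $u_0>0$ independent of $\ep$. Put $u_1=v_0\ep$ if $g\ge0$, and $u_1=u_0$ if $g\le0$. The difference quotient $d$ of $f_\ep$ then satisfies
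\be\label{eq:dq}
\begin{aligned}
d&\le-\kappa&&\text{if }u\ge1-u_0,\\
d&\le\mu^\#+\kappa&&\text{if }u'\le u_1,\\
d&\ge-C&&\text{if }g\ge0\text{ or }u>\ep .
\end{aligned}
\ee

Let $Z$ be the largest $z$ at which $\max_xW_1=u_1$. If $g\le0$, then $W_1>\ep$ for $z\le Z+1$. For $U_\ep$ this follows from (\ref{eq:bounds}). For a front it follows from monotonicity and Harnack's inequality, since $c_1$ is bounded independently of $\ep$. Indeed, for large $c_1$, Lemma~\ref{lem:mp}(i) with the weight $\omega$ on all of $\Sigma$ would give $W_1\le0$.

Suppose that $W_2^s\ge1-u_0$ for $z\le Z_-$ and $W_2^s\ge W_1$ for $Z_-\le z\le Z$. Then $W_2^s\ge W_1$ everywhere. To see this, apply Lemma~\ref{lem:mp}(i) and (\ref{eq:dq}) on $\{W_1>W_2^s\}$, with the weight $1$ on the left and $\omega$ on the right. The supposition holds for large $s$ with $Z_-=Z$.

Decrease $s$ to the last value $s_*$ down to which $W_2^s\ge W_1$. It is finite because $W_2(+\infty,\cdot)=0$. The function $v=W_2^{s_*}-W_1\geq0$ must vanish somewhere in $z\le Z$. Otherwise the previous paragraph, with $Z_-$ very negative, would allow a smaller $s$. By (\ref{eq:dq}), $\cL_{c_1}v\le Cv$ for $z<Z+1$. So $v=0$ in that region. \eop

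Take $W_1=W_2=U_\ep$. If $s_*>0$, then $U_\ep$ is periodic in $z$ far to the left, hence equal to $1$ there, which is false. So $s_*\le0$, and $U_\ep$ is a front.

A front is a supersolution at any speed larger than its own. Two fronts of different speeds cannot coincide far to the left, since subtracting their equations would give $W_z=0$ there. Lemma~\ref{lem:slide} with $W_1=U_\ep$ therefore excludes slower fronts.

Finally let $g=f$, so that $\mu^\#\ge0$, and let $f_\ep\le0$ near $u=0$. A front $W_1$ of speed $c_1>c_\ep$ satisfies $\cL_{c_1}W_1\ge0>\cL_{c_1}\omega$ for large $z$. Both functions tend to zero, so the maximum principle gives $W_1=O(\omega)$. Lemma~\ref{lem:slide} with $W_2=U_\ep$ excludes this front. This proves the first part of Theorem~\ref{thm}. Being the minimal speed, $c_\ep$ does not depend on our choice of $\sigma$, $\la$ or $p$.

We now derive the relation that replaces the Feynman--Hellmann formula used in \cite{BD}. With $F=\tau g(x,U_\ep)$, equation (\ref{eq:frozen}) is
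\be\label{eq:w}
Lw-\delta P=F-\delta w_z-\cN_f(w).
\ee
Let $\mathcal E=\int\rho^*|\delta w_z+\cN_f(w)|$, so that $\mathcal E\le C\|w\|_{X_\rho}^\alpha(|\delta|+\int\rho^*|w|)$. Integration of (\ref{eq:w}) against $\psi$ gives $|\delta+K\int\psi F|\le C\mathcal E$. With (\ref{eq:L1}) this yields $|\delta|+\int\rho^*|w|\le C(\int\rho^*|F|+\mathcal E)$. Since $\|w\|_{X_\rho}$ is small, the last term can be absorbed, and
\be\label{eq:main}
\Bigl|\Delta c+K\int\psi F\Bigr|\le C\|w\|_{X_\rho}^\alpha\int\rho^*|F| .
\ee
It remains to evaluate $\int\psi F$. Note that $F$ vanishes unless $z\ge R$ and $U_\ep\le\ep$.

\subsection{The case $g_u(x,0)\equiv0$}

Here $\mu^\#=\mu$, so by (\ref{eq:tails}) we may take $\sigma$ as close to $\la_+$ as we wish. Also $|g(x,U)|\le CU^{1+\alpha}$, so (\ref{eq:size}) gives $\|w\|_{X_\rho}\le C\ep^\alpha$ for each such $\sigma$.

Let $2\nu=\min(\alpha^2/2,\beta/\la_+)$. Given $M$, take $p\ge M/\nu$ and put $T=\ell z_\ep$, with $\ell>1$ and $\ell\gamma\ge M+1$. Choose $\sigma$ and $\la$, independently of $\ep$, so that
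\[
e^{(\la_+-\sigma)T}\le\ep^{-\alpha/2},\qquad e^{(\la-\la_-)T}\le\ep^{-\alpha^2/2}.
\]
Write $S=S(\ep)$. Since $|F|\le SU_\ep\le CSe^{-\sigma z}$, we have
\[
\int_{z>T}(\psi+\rho^*)|F|\le CSe^{-(\sigma-\la)T}\le C\ep^MS .
\]
For $R\le z\le T$ we have $\rho^*\le C\ep^{-\alpha^2/2}\psi$. As $F$ has one sign, (\ref{eq:main}) becomes
\be\label{eq:A1}
\Delta c=-K\bigl(1+O(\ep^\nu)\bigr)\int\psi F+O(\ep^MS).
\ee

The substitution $s=U_\ep(z,x)$ at fixed $x$ gives exactly
\[
I(\ep)=\int F\,\phi_-^*\phi_+^{1-\gamma}\,U_\ep^{\gamma-2}\,|\partial_zU_\ep| .
\]
For $R\le z\le T$, both $w/E_+$ and $w_z/E_+$ are $O(\ep^{\alpha/2})$, the first uniformly and the second in $L^p$ of unit slabs. By (\ref{eq:tails}) and $\la_+(1-\gamma)=\la_-$, in this range
\[
\phi_-^*\phi_+^{1-\gamma}\,U_\ep^{\gamma-2}\,|\partial_zU_\ep|=\psi\,(1+\ep^{2\nu}r),
\]
with $r$ bounded in $L^p$ of unit slabs. Using $|r|\le\ep^{-\nu}+\ep^{\nu(p-1)}|r|^p$ and $\psi|F|\le CSe^{-(\sigma-\la_-)z}$, we find
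\[
\ep^{2\nu}\int_{R<z<T}\psi|Fr|\le\ep^\nu\int\psi|F|+C\ep^{\nu p}S .
\]
The region $z>T$ corresponds to $s\le C\ep^\ell$ and contributes $O(\ep^{\ell\gamma}S)$ to $I(\ep)$. Hence $I(\ep)=(1+O(\ep^\nu))\int\psi F+O(\ep^MS)$. Together with (\ref{eq:A1}) this proves (\ref{eq:resA}).

\subsection{The case $g_u(x,0)\not\equiv0$}

Now the cut-off changes the profile near $u=\ep$ at leading order, and we must study (\ref{eq:inner}). Extend $h$ by zero to $v\le0$. For $v<v'$,
\be\label{eq:h}
h(v')-h(v)\le v'-v,\qquad\text{and}\qquad h(v')\ge h(v)\quad\text{if }v'\le v_0 .
\ee
Consider functions $W$ with $W-E_+\in X_\omega$; by interior estimates these include the solutions of (\ref{eq:inner}). We call $W$ a supersolution if $(\cL+\mu)W\le m\,h(W)$, and a subsolution if the opposite inequality holds. When $(\cL+\mu)W$ vanishes far to the left we define
\[
B[W]=\la_+\int E_-^*\,(\cL+\mu)W .
\]
The integral converges because $\sigma>\la_-$.

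\begin{lemma}\label{lem:inner}
(i) If $W_1$ is a subsolution and $W_2$ a supersolution, then $W_1\le W_2$.

(ii) If $W_1\le W_2$ and both $B[W_i]$ are defined, then $B[W_1]\ge B[W_2]$.
\end{lemma}

\pf (i) If $m\le0$, then (\ref{eq:h}) gives $(\cL+\mu^\#)(W_1-W_2)\ge0$ where $W_1>W_2$. Lemma~\ref{lem:mp}(i) with the weight $\omega$ concludes.

Let $m\ge0$, and choose $Z$ with $W_1\le v_0$ for $z\ge Z$. By (\ref{eq:h}), $(\cL+\mu)(W_1-W_2^s)\ge0$ where $z>Z$ and $W_1>W_2^s$. So the inequality $W_2^s\ge W_1$ holds everywhere once it holds for $z\le Z$. It holds for large $s$, because
\be\label{eq:left}
W_2^s-W_1\ge(e^{\la_+s}-1)E_+-C(1+e^{\sigma s})\,\omega .
\ee
Let $s_*$ be the infimum of the $s>0$ for which it holds, and suppose that $s_*>0$. Then $v=W_2^{s_*}-W_1\ge0$ satisfies $(\cL+\mu-m)v\le0$ by (\ref{eq:h}), and $v\not\equiv0$ by (\ref{eq:left}). Hence $v>0$. The inequality persists on $z\le Z$ for slightly smaller $s$, by (\ref{eq:left}) far to the left and by continuity elsewhere. This contradiction shows that $s_*=0$.

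(ii) Let $v=W_2-W_1\geq0$. The function $(\cL+\mu)v$ belongs to $Y_{E_{\la'}}$ for all $\la'\in(\la_-,\sigma]$. Since the inverses $G$ agree, $v\in X_{E_{\la'}}$ for all these $\la'$. For $\la_-<\la'<\sigma$ we may therefore integrate by parts:
\[
\int E^*_{\la'}(\cL+\mu)v=(k(\la')-c_0\la')\int E^*_{\la'}v\le0 .
\]
Now let $\la'$ decrease to $\la_-$. \eop

\emph{Step 1: the rescaled front.} Put $V_\ep(z,x)=U_\ep(z+z_\ep,x)/\ep$ and $H=h(V_\ep)$, with the values at jumps given by $\tau$. By (\ref{eq:bounds}), $H=0$ for $z<-R_2$ and $0\le H\le C\omega$. Define
\[
\tilde V=E_++G[mH].
\]
Then $\tilde V-E_+$ is bounded in $X_\omega$ uniformly in $\ep$. We claim that there is $\nu>0$ such that, for each fixed $R_3$,
\be\label{eq:close}
|V_\ep-\tilde V|\le\eta\,\omega\quad\text{for }z\ge-R_3,\qquad\text{where }\eta=C(R_3)\,\ep^\nu .
\ee
Write (\ref{eq:w}) as $(\cL+\mu)w=m\tau U_\ep+r_1+r_2$, with
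\[
r_1=\tau\bigl(g(x,U_\ep)-mU_\ep\bigr)-\delta w_z-\cN_f(w),\qquad r_2=\delta P-\bigl(f_u(x,U)-\mu\bigr)w .
\]
Fix $\sigma'\in(\sigma,\la_+)$ with $\sigma'\le\sigma+\alpha\la_+$. By (\ref{eq:tails}) and (\ref{eq:bounds}), $\|r_1\|_{Y_\omega}\le C\eta_0^{1+\alpha}$ and $|r_2|\le C\eta_0e^{-\sigma'z}$. Applying $G$ gives
\[
|w-G[m\tau U_\ep]|\le C\eta_0e^{-\sigma z}\bigl(\eta_0^\alpha+e^{-(\sigma'-\sigma)z}\bigr).
\]
Translate by $z_\ep$, divide by $\ep$, and use (\ref{eq:tails}) for $U$. This proves (\ref{eq:close}).

Along a subsequence $\ep\to0$, the functions $\tilde V$ and $V_\ep$ converge locally uniformly to the same $V\ge0$. At the same time $H$ converges weakly to $h(V)$, with allowed values at the jumps. The strong maximum principle gives $V>0$, so $V$ solves (\ref{eq:inner}). It is the only solution by Lemma~\ref{lem:inner}(i). Since $V\to0$ as $z\to+\infty$ and $h(v)>0$ for small $v>0$, the number $B=B[V]$ is nonzero and has the sign of $m$.

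\emph{Step 2: proof that $B[\tilde V]=B+O(\eta)$.} We turn $\tilde V$ into a supersolution and a subsolution for slightly different cut-off levels. Put $h_a(v)=a\,h(v/a)$, which equals $v(1-\theta(v/a))$ for $v>0$. Let $v>0$ and $|v'-v|\le d$, with $d>0$ small, and set $a_\pm=1\pm4d/v_0$. Then
\be\label{eq:dil}
h_{a_+}(v')\ge h(v)-(v-v')_+,\qquad h_{a_-}(v')\le h(v)+(v'-v)_+ .
\ee
For $v\le v_0/2$ this follows from (\ref{eq:h}) and $h_{a_-}\le h\le h_{a_+}$. For $v>v_0/2$ it follows from $0<v'/a_+<v<v'/a_-$ and the monotonicity of $\theta$.

Fix $R_3\ge R_2$, independent of $\ep$, such that $\tilde V\ge2+\omega$ for $z\le-R_3$. Let $J$ be the indicator of $z>-R_3$. By Lemma~\ref{lem:mp} the equation
\[
\bigl(\cL+\mu+(\mu^\#-\mu)J\bigr)\Omega=-\|m\|_\infty J\omega
\]
has a solution with $0\le\Omega\le C\omega$. The functions $W_\pm=\tilde V\pm\eta\,\Omega$ satisfy
\be\label{eq:Wpm}
(\cL+\mu)W_\pm=mH\mp\eta J\bigl(\|m\|_\infty\omega+(\mu^\#-\mu)\Omega\bigr),
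\ee
so $B[W_\pm]=B[\tilde V]+O(\eta)$. For $z<-R_3$ we have $W_\pm\ge2$, so both the right side of (\ref{eq:Wpm}) and $h_a(W_\pm)$ vanish for $a$ near $1$. For $z>-R_3$ we use (\ref{eq:close}) and (\ref{eq:dil}) with $v=V_\ep$, $v'=W_\pm$ and $d=C\eta$. They give
\begin{align}
h_{a_+}(W_+)&\ge H-\eta\omega,& h_{a_-}(W_-)&\le H+\eta\omega,\label{eq:pos}\\
h_{a_-}(W_+)&\le H+\eta(\omega+\Omega),& h_{a_+}(W_-)&\ge H-\eta(\omega+\Omega).\label{eq:neg}
\end{align}
If $m\ge0$, then $\mu^\#=\mu$; we use (\ref{eq:pos}) and set $(a,a')=(a_+,a_-)$. If $m\le0$, then $\mu^\#-\mu=|m|$; we use (\ref{eq:neg}) and set $(a,a')=(a_-,a_+)$. In both cases (\ref{eq:Wpm}) yields, on all of $\Sigma$,
\[
(\cL+\mu)W_+\le m\,h_a(W_+),\qquad(\cL+\mu)W_-\ge m\,h_{a'}(W_-).
\]

The change of level can be undone by scaling. The map
\[
W\mapsto a^{-1}W(z-\la_+^{-1}\log a,\,x)
\]
fixes $E_+$, turns an inequality with $h_a$ into the same inequality with $h$, and multiplies $B[W]$ by $a^{-\gamma}$. Comparing the rescaled $W_\pm$ with $V$ by both parts of Lemma~\ref{lem:inner}, we obtain
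\[
a^{-\gamma}B[W_+]\le B\le(a')^{-\gamma}B[W_-].
\]
Since $a,a'=1+O(\eta)$ and $B[\tilde V]$ is bounded, $B[\tilde V]=B+O(\eta)$.

\emph{Step 3: the speed.} We have $F=\tau U_\ep(m+O(\ep^\alpha))$, and $\psi=\la_+E_-^*(1+O(\ep^{\beta/\la_+}))$ for $z\geq R$. Translate by $z_\ep$ and note that $\ep\,e^{\la_-z_\ep}=\ep^\gamma$. After decreasing $\nu$,
\[
\int\psi F=\ep^\gamma\bigl(B[\tilde V]+O(\ep^\nu)\bigr)=\ep^\gamma\bigl(B+O(\ep^\nu)\bigr).
\]
By (\ref{eq:bounds}) the right side of (\ref{eq:main}) is at most $C\eta_0^\alpha\ep^{1-\la/\la_+}$. Choosing $\la$ close to $\la_-$ makes this $O(\ep^{\gamma+\nu})$ for some $\nu>0$. This proves (\ref{eq:resB}) and completes the proof of Theorem~\ref{thm}.

\section{Examples}

In this section $g=f$. We first check hypothesis (\ref{eq:H}).

In the bistable case, suppose that $f\le0$ near $u=0$ and that a front with $c_0>0$ exists. Then $\mu^\#=0$, so the inequality in (\ref{eq:H}) holds for small $\sigma$. For large $z$ we have $\cL U\ge0>\cL\omega$, and the maximum principle gives $U=O(\omega)$.

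In the pushed case, suppose that $f>0$ for $0<u<1$ and that the minimal speed $c_0$ exceeds the linear value $\inf_{\la>0}k(\la)/\la$. This is automatic when $\mu\equiv0$. Then $\mu^\#=\mu\ge0$, and the inequality in (\ref{eq:H}) holds for some $\sigma$. It is shown in \cite{BH} that $c_0>0$ is the limit of the speeds of fronts $U_j$ for smoothly truncated terms $0\le f_j\le f$ that vanish near $u=0$. Translate them so that $\max_xU_j(0,x)$ is a small fixed number. For large $j$, $U_j=O(\omega)$ as in the bistable case. Lemma~\ref{lem:mp}(i) then gives $U_j\le C\omega$ for $z\geq0$, uniformly in $j$. A subsequence converges to a monotone solution $U=O(\omega)$ of speed $c_0$. Its limit at $z=-\infty$ is a nonzero periodic steady state. Averaging the steady equation shows that $f$ vanishes on this state, so it equals $1$. Thus (\ref{eq:H}) holds.

As a first example take $u_t=u_{xx}+f(u)$. Then
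\[
\la_\pm=\tfrac12\Bigl(c_0\pm\sqrt{c_0^2-4f'(0)}\Bigr),\qquad\psi=e^{c_0z}P,
\]
so $\gamma$ and $K$ are those of (\ref{eq:BD}), with $k_2=-\la_+$. By uniqueness $V$ depends only on $z$. Let $z_*$ be the first point where $V=1$, and let $y=-V'(z_*)$. We have
\[
\bigl(e^{\la_\pm z}(V'+\la_\mp V)\bigr)'=e^{\la_\pm z}(\cL+\mu)V .
\]
Integrating with the upper signs over $z<z_*$ gives $e^{\la_+z_*}(y-\la_-)=\la_+-\la_-$. Integrating with the lower signs over $z>z_*$ then gives
\be\label{eq:Bhom}
B=\la_+(y-\la_+)\left(\frac{\la_+-\la_-}{y-\la_-}\right)^{1-\gamma}.
\ee
A gradual cut-off therefore enters only through the slope $y$. For a step, $y=c_0$ and $B=f'(0)\gamma^{1-\gamma}$. This proves the first formula in (\ref{eq:BD}) with relative error $O(\ep^\nu)$. The second is (\ref{eq:resA}) with $\gamma=1$.

As a second example take the Nagumo equation in a shear flow,
\[
u_t=\Delta u+Q(x_2)\,u_{x_1}+u(1-u)\bigl(u-a(x_2)\bigr),\qquad a(x_2)=\bar a-Q(x_2)/\sqrt2,
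\]
with $\bn=(1,0)$, $\langle Q\rangle=0$ and $|\bar a|<1/2$. Assume that $0<a(x_2)<1$ everywhere, or that $a(x_2)\le0$ everywhere. Substitution shows that, for every such $Q$,
\[
U=\frac{1}{1+e^{z/\sqrt2}},\qquad c_0=\frac{1-2\bar a}{\sqrt2}
\]
is a front. Let $\Lambda(s)$ be the principal periodic eigenvalue of $\partial_{x_2}^2+sQ$. With $s=1/\sqrt2-\la$,
\[
k(\la)-c_0\la=s^2-\frac{1+2\bar a}{\sqrt2}\,s+\Lambda(s).
\]
Since $\Lambda(s)=O(s^2)$, this is negative for small $s>0$. Hence (\ref{eq:H}) holds, $\la_+=1/\sqrt2$, and the exponent is the positive root of
\be\label{eq:shear}
\gamma+\frac2\gamma\,\Lambda\Bigl(\frac{\gamma}{\sqrt2}\Bigr)=1+2\bar a .
\ee
For $Q\equiv0$ this is the Nagumo exponent $1+2\bar a$ of \cite{DPK10,BD}. For $Q\not\equiv0$ the Rayleigh quotient gives $0<\Lambda(s)<s\max Q$ when $s>0$, and so
\[
1+2\min a<\gamma<1+2\bar a .
\]
The speed and the profile are the same as without flow, yet the shift is larger by a power of $\ep$. The rule $\gamma=2+c_0/k_2$ therefore does not extend to flows.

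Finally let $\mu\equiv0$, with arbitrary $A$ and $q$. Then $\la_-=0$, $\gamma=1$ and $\phi_-^*=1$, so $I(\ep)$ is the integral in (\ref{eq:intro2}). For $f=r(x)u^n(1-u)$, with $r>0$ and $n>1$,
\[
\Delta c=-K\langle r\rangle\,\ep^n\bigl(1+O(\ep^\nu)\bigr)\int_0^1v^{n-1}(1-\theta(v))\,dv .
\]
This extends the leading order result of \cite{Po11} to periodic media and gradual cut-offs. For the Arrhenius term $f=(1-u)e^{-1/u}$ with a step cut-off, that is, with ignition temperature $\ep$, we take $M=3$ in (\ref{eq:resA}) and obtain
\[
\Delta c=-K\,\ep\,e^{-1/\ep}\bigl(1+O(\ep^\nu)\bigr).
\]
In both cases the diffusion matrix and the flow affect the leading term only through $K$.

\section{Summary}

We have proved that pushed and bistable pulsating fronts persist under a small sharp or gradual cut-off, and we have found the leading term of the change in speed with an error bound. If the term that is cut off has no linear part, the shift reduces to the constant $K$ and a quadrature. Otherwise it is $-KB\ep^{1-\la_-/\la_+}$, where $B$ is determined by the unique solution of (\ref{eq:inner}). We have evaluated $B$ in closed form only for a uniform medium.

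The proof uses that the term being cut off has one sign near $u=0$. A medium with both sources and sinks is covered when only a nonnegative birth term is cut off, but not when the whole reaction is. That case, pulled fronts in periodic media, and the borderline $\la_-=\la_+$ are not treated here.

\end{document}
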